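# A Walker–Penrose theorem in all dimensions and a curvature characterization of the Kerr–NUT–(A)dS metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mason and Taghavi-Chabert showed that a generic conformal Killing–Yano 2-form forces the Weyl tensor to be invariant under a maximal torus. They proposed this as the higher-dimensional type D condition. We prove the converse for Einstein metrics of every dimension $n\ge5$ and every signature, provided the eigenvalues of the Weyl tensor on the root planes are distinct. Unlike in dimension four, the resulting 2-form can always be taken closed. Every Kerr–NUT–(A)dS metric of non-constant curvature satisfies the hypothesis on a dense open set, and we obtain a characterization of this family by curvature alone.

## 1. Results

A four-dimensional Einstein metric of type D has integrable principal null structures (Goldberg–Sachs) and a conformal Killing–Yano 2-form (Walker–Penrose [1]). Such metrics are known explicitly [2]. We prove the corresponding statements for $n\ge5$.

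Write $n=2m+\varepsilon$ with $\varepsilon\in\{0,1\}$. Identify 2-forms with skew endomorphisms by $(X\wedge Y)Z=g(Y,Z)X-g(X,Z)Y$. The curvature operator of an Einstein metric is $R=W+\lambda\,\mathrm{id}$, where $W$ is the Weyl tensor and $\lambda$ is constant.

A 2-form $\phi$ is *conformal Killing–Yano* (CKY) if $\nabla_X\phi=X\lrcorner\psi+X\wedge\zeta$ for some 3-form $\psi$ and vector field $\zeta$. It is closed exactly when $\psi=0$.

Let $I=\{\pm1,\dots,\pm m\}$, with $0$ added if $n$ is odd, and put $\bar a=-a$.

**Definition.** The Weyl tensor is of *type D* at a point if it is annihilated by a Cartan subalgebra $\mathfrak t\subset\mathfrak{so}(n,\mathbb C)$. There is then a complex frame $(V_a)_{a\in I}$ diagonalizing $\mathfrak t$, with $g(V_a,V_b)=\delta_{a\bar b}$, and
$$W(V_a\wedge V_{\bar b})=K_{ab}\,V_a\wedge V_{\bar b},\qquad K_{ab}=K_{ba}=K_{\bar a\bar b}\qquad(b\ne\pm a).$$
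We call the $K_{ab}$ the *root curvatures*. The tensor is of *regular type D* if they are pairwise distinct, apart from the displayed symmetries.

This is the type D condition of [3]. It is stronger than the existence of two multiple aligned null directions. Regular type D is a pointwise condition and needs no auxiliary frame. In Riemannian signature it says that the kernel of $\phi\mapsto\phi\cdot W$ is abelian of dimension $m$, and that $W$ has only double eigenvalues on its orthogonal complement.

**Theorem A.** *Let $(M^n,g)$, $n\ge5$, be a connected, simply connected Einstein manifold of any signature whose Weyl tensor is everywhere of regular type D.*

1. *For $b\neq\pm a$, the bracket $[V_a,V_b]$ lies in the span of $V_a$ and $V_b$. In particular, all $2^m$ maximal isotropic distributions spanned by frame vectors are integrable.*
2. *There is a real, nowhere vanishing, closed CKY 2-form $h$ on $M$. It has $n$ distinct eigenvalues on a dense open set.*
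3. *If $n$ is odd, every CKY 2-form is a constant multiple of $h$. If $n$ is even, the CKY 2-forms are the constant linear combinations of $h$ and $*(h^{\wedge(m-1)})$.*

The Kerr–NUT–(A)dS metrics [4, 5] are
$$g=\sum_{i=1}^m\Big[\frac{U_i}{X_i}dx_i^2+\frac{X_i}{U_i}\Big(\sum_{k=0}^{m-1}A_i^{(k)}d\psi_k\Big)^2\Big]+\frac{\varepsilon C}{A^{(m)}}\Big(\sum_{k=0}^mA^{(k)}d\psi_k\Big)^2, \tag{1}$$
$$U_i=\prod_{j\ne i}(x_i^2-x_j^2),\qquad X_i=\sum_{k=0}^mc_kx_i^{2k}+b_ix_i^{1-\varepsilon}+\frac{\varepsilon(-1)^mC}{x_i^2}.$$
Here $A^{(k)}$ and $A_i^{(k)}$ are the elementary symmetric polynomials in the $x_j^2$, with $x_i^2$ omitted in the second case. When $C=0$, the last term of (1) is replaced by $\pm\varepsilon A^{(m)}d\psi_m^2$. In Lorentzian signature one $x_i$ may be imaginary.

**Theorem B.** *For a Riemannian or Lorentzian Einstein manifold of dimension $n\geq5$, the following are equivalent.*

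* *On a dense open set, $g$ is locally isometric to metrics (1) of non-constant curvature.*
* *On a dense open set, $W$ is of regular type D and none of the null vectors $V_c$ annihilates all the root curvatures.*

*If $g$ is Riemannian and of regular type D, with no condition on derivatives, then on a dense open set it is locally a generalized Kerr–NUT–(A)dS metric in the sense of [8]. Its base is a possibly empty product of surfaces of constant curvature.*

No isometry, Kerr–Schild form or asymptotic condition is assumed.

Call a 2-form $\phi$ *non-resonant* if it has $n$ distinct eigenvalues and the nonzero eigenvalues of $\operatorname{ad}\phi$ are simple. This holds on a dense open set if $\phi$ has $m$ functionally independent eigenvalues.

**Corollary C.** *Suppose an Einstein manifold of dimension $n\ge5$ has a non-resonant CKY 2-form, and that $W$ has no eigenvalue of multiplicity four or more on $\Lambda^2$. Then locally all conclusions of Theorem A hold.*

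In dimension four, the accelerating Plebański–Demiański metrics have CKY forms but no closed one. Corollary C shows that, under these genericity conditions, they have no higher-dimensional analogue.

### Previous work

Mason and Taghavi-Chabert [3] deduced type D from a CKY form, and integrability under a further condition on $d\phi$. Houri–Oota–Yasui [6, 8] and Krtouš–Frolov–Kubizňák [7] classified the metrics that are assumed to have a *closed* CKY form.

Starting from curvature, Taghavi-Chabert [9] proved integrability for algebraically special Weyl tensors that are otherwise generic. Theorem A(1) is a version of this with an explicit hypothesis.

Classifications from a Weyl type were known in low dimensions, under the weaker Lorentzian type II hypothesis. The classification is complete for $n=5$ [10]. For $n=6$ it requires a generic optical matrix and a fall-off condition, and it yields metrics without NUT parameters [11].

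In general dimension, Matejov and Khavkine [12] recently sought a curvature characterization of (1). Their results presuppose the form $h$ or a Kerr–NUT–(A)dS background. Kubizňák and Krtouš [13] searched for accelerating metrics within a conformal ansatz.

The main new results are Theorem A(2)–(3), Theorem B and Corollary C in arbitrary dimension. Weyl tensors with coincident root curvatures are not classified here. Section 8 shows that a single coincidence can destroy Theorem A(2).

### Results used without proof

* **(F1)** A CKY 2-form $\phi$ satisfies $[W,\operatorname{ad}\phi]=0$. If it vanishes on an open subset of a connected manifold, it vanishes identically [3, 14].
* **(F2)** Wedge products of closed CKY forms are closed CKY, and their Hodge duals are CKY [15].
* **(F3)** An Einstein metric with a closed CKY 2-form that has $m$ functionally independent eigenvalues with non-null gradients is locally of the form (1) [5, 6, 7]; see [16] for the non-null proviso. In Riemannian signature, allowing constant eigenvalues gives the generalized metrics of [8]. Each constant pair of nonzero eigenvalues of multiplicity $k$ contributes a Kähler–Einstein base factor of real dimension $2k$.

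We also use the curvature of (1), computed in [5] and recalled in §8. The proofs of Theorem A(1) and A(2) use none of these results.

## 2. The Bianchi identity, weight by weight

There is no summation convention. Call $\{a,\bar a\}$ a *block*, and call indices *separated* if they lie in different blocks. Since $n\geq5$, there are at least three blocks.

The elements $H_a=V_a\wedge V_{\bar a}$ span $\mathfrak t$, and $H_0=0$. Define $L_{ab}$ by $W(H_a)V_b=L_{ab}V_b$. It is symmetric and odd in each index. The first Bianchi identity and tracelessness give
$$L_{ab}=K_{ab}-K_{\bar ab}\quad(b\ne\pm a),\qquad L_{aa}=-\sum_{b\ne\pm a}K_{ab}. \tag{2}$$
Regularity will be used in two forms:
$$K_{ac}\ne K_{bc}\ \ (a,b,c\text{ pairwise separated}),\qquad L_{ab}\ne0\ \ (a,b\text{ separated and nonzero}). \tag{R}$$

The stabilizer of $W$ is the sum of $\mathfrak t$ and some root spaces. If it contained $V_a\wedge V_{\bar b}$, the relation $[V_a\wedge V_{\bar b},V_b\wedge V_{\bar c}]=V_a\wedge V_{\bar c}$ would give $K_{ac}=K_{bc}$. So the stabilizer equals $\mathfrak t$. It has constant rank, and therefore the frame can be chosen smoothly near each point.

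Write $\nabla_a=\nabla_{V_a}$. Let $\Gamma_a$ be the part of the connection form, evaluated on $V_a$, that lies in the root spaces. Its components are $\Gamma_{abc}=g(\nabla_aV_b,V_c)$ for separated $b,c$. The $\mathfrak t$-part of the connection annihilates $W$, so the second Bianchi identity reads
$$\sum_{\mathrm{cyc}(a,b,c)}\Big\{(V_aW)(V_b\wedge V_c)+[\Gamma_a,W(V_b\wedge V_c)]-W\big((\Gamma_aV_b-\Gamma_bV_a)\wedge V_c\big)\Big\}=0. \tag{3}$$
Here $V_aW$ is obtained by differentiating the coefficients $K$ and $L$.

At a point, (3) is linear and $\mathfrak t$-equivariant in the unknowns $V_aW$ and $\Gamma_{abc}$. These have weights $e_a$ and $e_a+e_b+e_c$, where $e_{\bar a}=-e_a$ and $e_0=0$. Hence *the unknowns of each weight satisfy (3) separately*. There are three kinds of weight:

* $2e_a+e_c$ with $a\neq0$ separated from $c$, carried by $\Gamma_{aac}$;
* $e_a+e_b+e_c$ with pairwise separated indices, carried by $\Gamma_{abc},\Gamma_{bca},\Gamma_{cab}$;
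* $e_c$, carried by $V_cW$ and the coefficients $\beta_{ac}:=\Gamma_{ac\bar a}$ with $a\neq\pm c$.

We evaluate (3) using $[A,X\wedge Y]=AX\wedge Y+X\wedge AY$.

## 3. Integrability

We show that the first two kinds of coefficient vanish.

For the first kind, $\Gamma_a=\Gamma_{aac}V_{\bar c}\wedge V_{\bar a}$. Take $d$ in a third block. On the triple $(a,c,\bar d)$, identity (3) gives $\Gamma_{aac}(K_{\bar ad}-K_{cd})=0$. Hence $\Gamma_{aac}=0$.

For the second kind, write
$$\Gamma_a=x_aV_{\bar c}\wedge V_{\bar b},\qquad\Gamma_b=x_bV_{\bar a}\wedge V_{\bar c},\qquad\Gamma_c=x_cV_{\bar b}\wedge V_{\bar a}.$$
Evaluate (3) on $(a,b,\bar d)$ with $d$ in a fourth block, and on $(a,b,\bar a)$ with $a\ne0$:
$$x_a(K_{bd}-K_{\bar cd})+x_b(K_{ad}-K_{\bar cd})=0, \tag{4}$$
$$x_a(K_{ab}-K_{a\bar c})+x_b(L_{aa}+K_{ac}-2K_{a\bar c})=0. \tag{5}$$
These relations hold for every ordering of $a,b,c$. Suppose that the three coefficients are not all zero.

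**Case 1: there is a nonzero $d$ in a fourth block.** By (4) and (R), none of $x_a,x_b,x_c$ vanishes. Subtracting (4) for $\bar d$ from (4) for $d$ gives
$$x_a(L_{bd}+L_{cd})+x_b(L_{ad}+L_{cd})=0.$$
Three numbers whose pairwise sums vanish are all zero. Applying this twice gives $L_{ad}=L_{bd}=L_{cd}=0$, contrary to (R).

**Case 2: $n=6$ or $7$, and $a,b,c\ne0$.** Put $p_c=K_{a\bar b}$ and $q_c=K_{ab}$, and similarly for the other indices. Put $k_a=K_{a0}$ if $n=7$, and $k_a=0$ if $n=6$. By (2), $k_a+k_b+k_c=0$, and (5) becomes
$$x_a(q_c-p_b)=x_b(q_c+p_c+3p_b+k_a). \tag{6}$$
Again no coefficient vanishes. Equation (4) with $d=0$ says $x_ak_b+x_bk_a=-\frac12(x_ak_a+x_bk_b)$; for $n=6$ this is trivial.

Add (6) to its version with $a,b$ exchanged. With $\Sigma=p_a+p_b+p_c$, this gives
$$x_a(\Sigma+2p_a-\tfrac12k_a)+x_b(\Sigma+2p_b-\tfrac12k_b)=0.$$
So all three such brackets vanish. Hence $\Sigma=0$ and $k_a=4p_a$, and likewise for $b,c$.

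For $n=6$ all the $p$'s vanish, contrary to (R). For $n=7$, equation (4) now reads $x_a(p_b-p_c)+x_b(p_a-p_c)=0$. Adding this to (6) gives $(x_a-x_b)(q_c-p_c)=0$. Thus $x_a=x_b=x_c$, and (4) again forces all the $p$'s to vanish.

**Case 3: $n=5$ and $c=0$.** Put $p=K_{a\bar b}$, $q=K_{ab}$ and $k=K_{a0}=-K_{b0}$. By (R), $k\neq0$ and $p\ne\pm k$. The four instances of (5) are
$$x_a(q-k)=x_b(p+q+2k),\qquad x_b(q+k)=x_a(p+q-2k),$$
$$x_a(k-p)=x_0(3p+k),\qquad -x_b(k+p)=x_0(3p-k).$$
The second line shows $x_0\ne0$. The first two equations add to $x_a(k-p)=x_b(k+p)$, so the last two add to $px_0=0$. Thus $p=0$ and $x_a=x_b=x_0$. The first equation then gives $k=0$, a contradiction.

These cases are exhaustive. Therefore
$$\Gamma_a=\sum_{c\ne\pm a}\beta_{ac}\,V_a\wedge V_{\bar c}. \tag{7}$$
In particular, $\nabla_aV_c\equiv\beta_{ac}V_a$ modulo $V_c$ for separated $a,c$. This proves Theorem A(1).

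## 4. The remaining equations

Fix $c$ and let $N=I\setminus\{\pm c\}$. For $a\in N$ put
$$u_a=\beta_{ac},\quad k_a=K_{ac},\quad s_a=u_a+u_{\bar a},\quad\tau_a=u_a-u_{\bar a},\quad\pi_a=u_au_{\bar a}.$$
A dot denotes differentiation along $V_c$. The part of $\Gamma_a$ of weight $e_c$ is $u_aV_a\wedge V_{\bar c}$.

For separated $a,b\in N$, the triples $(a,\bar b,c)$ and $(a,\bar a,b)$ in (3) give
$$\dot K_{ab}=u_a(k_b-K_{ab})+u_{\bar b}(k_{\bar a}-K_{ab}), \tag{8}$$
$$u_a(K_{ab}-k_b)-u_{\bar a}(K_{\bar ab}-k_b)=u_b(L_{ab}-L_{ac}). \tag{9}$$
For $a\ne0$, the triple $(a,\bar a,c)$ gives
$$\dot W(H_a)=\tau_aW(H_c)-s_aW(H_a)+u_ak_a(H_a-H_c)+u_{\bar a}k_{\bar a}(H_a+H_c).$$
Applying this to $V_b$ and $V_a$, we get
$$\dot L_{ab}=\tau_aL_{bc}-s_aL_{ab},\qquad\dot L_{aa}=\tau_aL_{ac}-s_aL_{aa}+u_ak_a+u_{\bar a}k_{\bar a}. \tag{10}$$

**From here through §6.1, assume $c\ne0$.** The triple $(c,\bar c,a)$ gives
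$$\dot k_a=u_a(L_{cc}-L_{ac}-k_a). \tag{11}$$

By (7), $\nabla_cV_c=\kappa V_c$ for some function $\kappa$. The $V_a$-component of $R(V_c,V_a)V_c=0$ is the Sachs equation $V_cu_a-\kappa u_a+u_a^2=0$. For an expression $f$ homogeneous of degree $j$ in the $u$'s, we now let $\dot f$ mean $V_cf-j\kappa f$. This obeys the Leibniz rule and leaves (8)–(11) unchanged. It gives
$$\dot u_a=-u_a^2,\qquad\dot\tau_a=-s_a\tau_a,\qquad\dot\pi_a=-s_a\pi_a,\qquad\dot s_a=2\pi_a-s_a^2. \tag{12}$$

For separated $a,b\in N$ define
$$B_{ab}=u_a(K_{ab}-k_b)-u_b(K_{ab}-k_a).$$
This is skew, and (9) says that $B_{ab}=B_{\bar ab}$. Write $\sum'$ for the sum over $b\ne\pm a,\pm c$. We claim that
$$\sum\nolimits'B_{ab}=0\qquad(a\in N). \tag{13}$$
For $a\neq0$, equations (10), (11) and (2) give
$$\dot L_{aa}+\dot k_a+\dot k_{\bar a}=s_a(L_{cc}-L_{aa})=s_a\sum\nolimits'(K_{ab}-k_b).$$
Equation (8), with $a,b$ exchanged, gives
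$$\sum\nolimits'\dot K_{ab}=-u_{\bar a}\sum\nolimits'(K_{ab}-k_b)-\sum\nolimits'u_b(K_{ab}-k_a).$$
By (2) the left sides add to zero, which proves (13) for $a\ne0$. The case $a=0$ then follows from skewness.

## 5. The key vanishing

**Proposition.** *For $c\ne0$, all $B_{ab}$ vanish.*

*Proof.* If $n\le6$, then $N$ has two blocks and (13) suffices. Let $n\ge7$ and $N^*=N\setminus\{0\}$. By continuity we may work on an open set where each of the finitely many functions considered is either identically zero or nowhere zero. We may also assume that some $u_a$ is nonzero.

**Step 1: pairs of blocks.** If $\tau_a\ne0$, define $\mu_a=\mu_{\bar a}$ and $\nu_a=\nu_{\bar a}$ by
$$k_a=u_a\mu_a+\nu_a,\qquad k_{\bar a}=u_{\bar a}\mu_a+\nu_a.$$
Thus $\mu_a=L_{ac}/\tau_a$. Equations (11) and (12) give $\dot\mu_a=L_{cc}-s_a\mu_a-\nu_a$.

For separated $a,b$ with $\tau_a\tau_b\ne0$, put $\gamma=\gamma_{ab}=L_{ab}/(\tau_a\tau_b)$. This is nonzero by (R). From (10) and (12),
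$$\dot\gamma=\mu_b+s_b\gamma,\qquad\ddot\gamma=L_{cc}-\nu_b+2\pi_b\gamma.$$
The left sides are symmetric in $a,b$. So the plane vectors $P_a=(\mu_a,\nu_a)$ and $Q_a=(-s_a,2\pi_a)$ satisfy
$$P_a-P_b=\gamma_{ab}(Q_a-Q_b). \tag{14}$$

Put $w=\nu_a-2\pi_a\gamma=\nu_b-2\pi_b\gamma$. Then $k_a=w+u_a(\dot\gamma-\tau_a\gamma)$, and likewise for $k_b$. Since $L_{ab}=\gamma\tau_a\tau_b$, we can write
$$K_{ab}=w'+\gamma(u_au_b+u_{\bar a}u_{\bar b}),$$
with $w'$ unchanged under $a\mapsto\bar a$. Substitution gives
$$B_{ab}=(u_a-u_b)(w'-w)+\gamma(\pi_as_b-s_a\pi_b).$$
Now $B_{ab}=B_{\bar ab}$ forces $w'=w$. Hence
$$2B_{ab}=\gamma_{ab}\det(Q_a,Q_b)=\det(P_a-P_b,Q_a). \tag{15}$$

**Step 2: the case $\tau_a=0$ for some $a\in N^*$.** For each $b\in N$ separated from $a$, equation (9) gives
$$u_aL_{ab}=u_b(L_{ab}-L_{ac})=u_{\bar b}(L_{ab}+L_{ac}). \tag{16}$$
Suppose $u_a=0$. Then $B_{ab}=B_{a\bar b}$ and (R) show that $u_b$ and $u_{\bar b}$ vanish together. Since $L_{ac}\ne0$, equation (16) makes them both vanish. So every $u$ vanishes, which we excluded.

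Thus $u_a\ne0$. For $b\ne0$, equation (16) now gives $\tau_b\ne0$ and $s_b=2\pi_b/u_a$.

If $n$ were odd, (16) would give $u_0=0$. Then (9) for the pair $(b,0)$ would give $\tau_b(K_{b0}-k_0)=0$, which is impossible. So $n$ is even.

The vectors $Q_b$ with $b\neq\pm a$ are parallel. By (15), $B_{bd}=0$ for $b,d\ne\pm a$. Equation (13) then gives $B_{ba}=0$, which settles this case.

**Step 3: the case $\tau_a\neq0$ for all $a\in N^*$.** If $n$ is even, set $P_0=Q_0=0$. If $n$ is odd, set $P_0=(0,k_0)$ and $Q_0=(-s_0,2\pi_0)=(-2u_0,2u_0^2)$. In the odd case, (9) gives $K_{a0}-k_0=-u_0\mu_a$. Hence $u_0\ne0$, and
$$2B_{a0}=2u_0(u_0\mu_a+\nu_a-k_0)=\det(P_a-P_0,Q_0).$$

Translate all the $P$'s by one vector so that $\sum_{a\in N^*}P_a=0$. Let $\ell=|N^*|$ and $\tilde Q_a=Q_a+Q_0/\ell$. In the odd case, (13) at the index $0$ gives $\det(P_0,Q_0)=0$. In both cases, (13) at $a\in N^*$ and (14) then become
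$$\det(P_a,\tilde Q_a)=0,\qquad P_a-P_b=\gamma_{ab}(\tilde Q_a-\tilde Q_b).$$

Suppose the vectors $\tilde Q_a$, $a\in N^*$, span $\mathbb C^2$. For $\tilde Q_a\ne0$ write $P_a=r_a\tilde Q_a$. Whenever $\tilde Q_a$ and $\tilde Q_b$ are independent, $r_a=\gamma_{ab}=r_b$. So all the $r_a$ have a common value $r\neq0$. If $\tilde Q_a=0$, then $P_a$ is a multiple of each of two independent vectors $\tilde Q_b$, so $P_a=0$. Therefore
$$0=\sum_{a\in N^*}P_a=r\sum_{a\in N^*}\tilde Q_a=r\sum_{a\in N}Q_a.$$
The first component gives $\sum_{a\in N}u_a=0$ on an open set. Differentiating repeatedly with (12) shows that all power sums of the $u_a$ vanish. Then all $u_a=0$, a contradiction.

So the $\tilde Q_a$ are parallel. For even $n$, formula (15) finishes the proof.

For odd $n$, put $D_{ab}=\det(Q_a,Q_b)$. For $a,b\in N^*$ we have shown
$$\ell D_{ab}+D_{a0}+D_{0b}=0.$$
By (12), $\dot D_{ab}=-(s_a+s_b)D_{ab}$. Differentiate the displayed relation and add $s_a+s_b+s_0$ times the relation itself:
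$$\ell s_0D_{ab}+s_bD_{a0}+s_aD_{0b}=0.$$
The first component of the identity $D_{ab}Q_0+D_{b0}Q_a+D_{0a}Q_b=0$ says that $s_bD_{a0}+s_aD_{0b}=s_0D_{ab}$. Hence $(\ell+1)s_0D_{ab}=0$.

Since $s_0\neq0$, formula (15) gives $B_{ab}=0$ for $a,b\in N^*$. Finally, (13) gives $B_{a0}=0$. ∎

## 6. Construction of the closed CKY form

At each point, let $\mathcal Z$ be the space of pairs $(z,y)$ of odd functions $I\to\mathbb C$ satisfying
$$y_a-y_b=K_{ab}(z_a-z_b)\qquad(a,b\text{ separated}). \tag{17}$$
Operators with eigenvalues of this difference-quotient form go back to Manakov [17].

A nonzero solution has $z_a\ne z_b$ for all separated $a,b$. Indeed, suppose $z_a=z_b$. Then $y_a=y_b$, so $(K_{ad}-K_{bd})(z_a-z_d)=0$ for every $d$ in another block. By (R), $z_d=z_a=z_{\bar d}$. Hence $z=0$, and then $y=0$.

It follows that $\dim\mathcal Z\le1$.

### 6.1 Null directions

Fix $c\ne0$ and suppose some $u_a$ is nonzero at a point. By the Proposition and (R), all the $u_a$ are nonzero near that point. Put $v_a=1/u_a$, so that $\dot v_a=1$. The equation $B_{ab}=0$ becomes
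$$(v_a-v_b)K_{ab}=v_ak_a-v_bk_b. \tag{18}$$
By (11), the derivative of $v_ak_a$ is $L_{cc}-L_{ac}$. So
$$(v_a-v_b)\dot K_{ab}=L_{bc}-L_{ac}. \tag{19}$$

Let $\sigma_a=v_a+v_{\bar a}$. Adding (19) for $(a,b)$ and $(\bar a,\bar b)$ gives $(\sigma_a-\sigma_b)\dot K_{ab}=0$. If $\sigma_a\ne\sigma_b$, then (19) for $b$ and for $\bar b$ gives $L_{ac}=L_{bc}=0$, contrary to (R). So $\sigma_a$ is independent of $a$. This is the "optical constraint" of [18].

Adding (18) for $(a,b)$ and $(\bar a,\bar b)$ now shows that $v_ak_a+v_{\bar a}k_{\bar a}$ is also independent of $a$. We can therefore define odd functions by
$$z_{\pm c}=\pm\tfrac12\sigma_a,\qquad y_{\pm c}=\pm\tfrac12(v_ak_a+v_{\bar a}k_{\bar a}),$$
$$z_a=z_c-v_a,\qquad y_a=y_c-v_ak_a\qquad(a\in N).$$
By (18) they solve (17). Thus $\mathcal Z\ne0$ at this point, and $(z_c-z_a)\beta_{ac}$ is independent of $a$.

### 6.2 The direction $V_0$

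Let $n$ be odd and $c=0$, so that $k_a=k_{\bar a}$ and $L_{a0}=0$. By (10), $s_aL_{ab}=s_bL_{ab}$. Hence all the $s_a$ have a common value $s$.

Put $S_{ab}=K_{ab}+K_{\bar ab}$. Adding (9) for $b$ and $\bar b$ gives
$$\tau_a(S_{ab}-2k_b)=\tau_bL_{ab}.$$
On the other hand, (17) is equivalent to
$$y_a=k_az_a,\qquad z_b(S_{ab}-2k_b)=z_aL_{ab}\qquad(a,b\ne0). \tag{20}$$
So either all the $\tau_a$ vanish, or none does and $z_a=1/\tau_a$ defines a nonzero element of $\mathcal Z$.

### 6.3 The spaces $\mathcal Z$ form a line bundle

Suppose that on some open set neither §6.1 nor §6.2 produces a solution. There (7) reduces to $\Gamma_a=\frac s2V_a\wedge V_0$, or to $\Gamma_a=0$ in even dimension, where we set $s=0$.

For separated nonzero $a,b$, the $V_a$-component of $R(V_a,V_{\bar b})V_b$ then gives $K_{ab}+\lambda=-s^2/4$. Hence $L_{ab}=0$, contrary to (R).

So $\mathcal Z\ne0$ on a dense set. This is a closed condition, so it holds everywhere. Thus $\mathcal Z$ is a smooth line bundle.

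### 6.4 In odd dimension, $s=0$

With $c=0$, equations (8) and (10), together with $K_{ab}=K_{\bar a\bar b}$, give
$$\dot K_{ab}=\tfrac s2(k_a+k_b-2K_{ab}),\qquad\dot L_{aa}=s(k_a-L_{aa}).$$
Differentiating (2) and using $\sum_bk_b=0$ then gives $\dot k_a=-\frac s2(n-1)k_a$.

Suppose $s\ne0$ on an open set. Fix separated $a,b\ne0$ and put
$$\delta=-\tfrac2sV_0,\qquad\chi=\tfrac2{n-3}(k_a+k_b),\qquad E=S_{ab}+\chi,$$
$$f_a=2k_a+\chi,\qquad f_b=2k_b+\chi.$$
The functions $E$ and $L_{ab}$ are eigenfunctions of $\delta$ with eigenvalue $2$. The functions $f_a$ and $f_b$ have eigenvalue $n-1$.

Since $z_az_b\neq0$, equation (20) implies $(E-f_a)(E-f_b)=L_{ab}^2$. The terms of this identity have the distinct eigenvalues $4$, $n+1$ and $2n-2$. Hence
$$E^2=L_{ab}^2\ne0,\qquad E(f_a+f_b)=0,\qquad f_af_b=0.$$
This gives $f_a=f_b=0$, so $k_a=k_b$, contrary to (R).

Therefore $s=0$. Consequently $\beta_{a0}=\tau_a/2$, and $V_0$ annihilates every root curvature.

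### 6.5 The CKY equation up to scale

Let $(z,y)$ be a nowhere vanishing local section of $\mathcal Z$. By §§6.1–6.4, there are functions $t_c$, $c\in I$, such that
$$(z_c-z_a)\beta_{ac}=t_c\qquad(a\ne\pm c). \tag{21}$$
By §6.3, the $t_c$ do not all vanish on any open set.

Fix $c\ne0$. Define odd functions $z',y'$ by $z'_{\pm c}=\pm t_c$, by $z'_a=0$ otherwise, and by $y'_a=t_cL_{ac}$ for all $a$. Then, for all separated $a,b$,
$$y'_a-y'_b=K_{ab}(z'_a-z'_b)+(V_cK_{ab})(z_a-z_b).$$
If one index is $\pm c$, this is (11). Otherwise it is (19) where $t_c\ne0$, and it follows from (8) where $t_c=0$.

Comparing with the derivative of (17) shows that $(V_cz-z',V_cy-y')\in\mathcal Z$. In odd dimension, $(V_0z,V_0y)\in\mathcal Z$ by §6.4. So there is a 1-form $\eta$ such that $V_cz=z'+\eta(V_c)z$, with $z'=0$ for $c=0$.

Put $h=\sum_{a>0}z_aH_a$ and $\xi=\sum_ct_cV_{\bar c}$. By (7),
$$\nabla_ah=\sum_{b>0}(V_az_b)H_b+\sum_{c\ne\pm a}(z_c-z_a)\beta_{ac}\,V_a\wedge V_{\bar c}. \tag{22}$$
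The first sum equals $\eta(V_a)h+t_aH_a$. Using (21), we obtain
$$\nabla_Xh=\eta(X)h+X\wedge\xi. \tag{23}$$

### 6.6 Fixing the scale

Let $TX=\nabla_X\xi-\eta(X)\xi$. Differentiating (23) gives
$$[R(X,Y),h]-d\eta(X,Y)\,h=Y\wedge TX-X\wedge TY. \tag{24}$$
Take $X=V_a$ and $Y=V_c$ with $a,c$ separated. The left side lies in $\mathbb C\,V_a\wedge V_c+\mathfrak t$, so $TV_a$ lies in the span of $V_a,V_c,V_{\bar c}$. There are at least two choices for the block of $c$. Hence $TV_a=\alpha_aV_a$ for some functions $\alpha_a$.

For separated $a,c$, the $\mathfrak t$-part of (24) now gives $d\eta(V_a,V_c)=0$. For the pair $(a,\bar a)$, it gives $d\eta(V_a,V_{\bar a})h\in\mathbb CH_a$. At least two of $z_1,\dots,z_m$ are nonzero, so $h$ has rank at least four. Thus $d\eta=0$.

The line $\mathbb Ch$ is determined by the real tensor $W$, so it is the complexification of a real line. Since $h$ has rank at least four, (23) determines $\eta$ uniquely. Therefore (23) defines a flat connection on a real line bundle over $M$. As $M$ is simply connected, there is a nowhere vanishing parallel section. This section is a real closed CKY form. From now on it is denoted by $h$, and $\eta=0$.

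It remains to check that the eigenvalues $z_a$ are distinct on a dense open set. Separated indices already give distinct values. So we need only exclude that $n$ is even and $z_c=0$ on an open set.

On such a set $t_c=V_cz_c=0$, and likewise $t_{\bar c}=0$. Then
$$\alpha_c=-g(\xi,\nabla_cV_{\bar c})=\sum_{b\ne\pm c}\frac{t_bt_{\bar b}}{z_b}=0$$
by oddness, and likewise $\alpha_{\bar c}=0$. Equation (24) gives
$$(K_{ac}+\lambda)z_a=\alpha_a=(K_{a\bar c}+\lambda)z_a.$$
Since $z_a\ne0$, this contradicts (R). Theorem A(2) is proved.

## 7. All CKY forms

Let $\phi$ be a CKY 2-form with vector field $\zeta$. By (F1), $\phi$ lies in the stabilizer $\mathfrak t$, so $\phi V_a=\phi_aV_a$. Symmetrize the CKY equation on $V_a,V_c$ for separated $a,c$, and take the $V_a$-component:
$$V_c\phi_a+t_c\frac{\phi_c-\phi_a}{z_c-z_a}=g(\zeta,V_c). \tag{25}$$
Averaging over $a$ and $\bar a$ gives
$$g(\zeta,V_c)=t_c\,\frac{\phi_cz_c-\phi_az_a}{z_c^2-z_a^2}.$$

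Work on a connected open set where some $t_c\ne0$ and the $z_a$ are distinct. There are functions $f_1,f_2$ with $\phi_az_a=f_1z_a^2+f_2$ for all $a$. It follows that $\zeta=f_1\xi$.

If $n$ is odd, the index $a=0$ gives $f_2=0$. Then (25) gives $df_1=0$.

If $n$ is even, (25) becomes
$$z_a^2\,V_cf_1+V_cf_2-f_2t_c/z_c=0.$$
For each $c$ this holds for at least two values of $z_a^2$. So $f_1$ and $f_2/(z_1\cdots z_m)$ are constant. Up to a constant factor, the numbers $z_1\cdots z_m/z_a$ are the eigenvalues of $*(h^{\wedge(m-1)})$. This form is CKY by (F2).

Theorem A(3) therefore holds on this open set, and by (F1) it holds on $M$. ∎

*Proof of Corollary C.* By (F1), $W$ commutes with $\operatorname{ad}\phi$. Since $\phi$ is non-resonant, $W$ preserves the Cartan subalgebra containing $\phi$ and each of its root spaces. So $W$ is of type D. Two equal root curvatures would give an eigenvalue of multiplicity at least four. Hence $W$ is regular, and Theorem A applies locally. ∎

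## 8. Proof of Theorem B, and sharpness

By (22), any closed CKY form in $\mathfrak t$ satisfies (21) with $t_c=g(\xi,V_c)$. For $c\neq0$ it also satisfies
$$dz_c=t_c\theta^c-t_{\bar c}\theta^{\bar c}, \tag{26}$$
where $(\theta^a)$ is the dual coframe.

Assume regular type D and fix $c\neq0$. If all $\beta_{ac}$ vanish, then $V_c$ annihilates all root curvatures, by (8) and (11). Otherwise (11) gives
$$v_a\dot k_a-v_{\bar a}\dot k_{\bar a}=-3L_{ac}\ne0\qquad(a\in N^*).$$
So the derivative condition in Theorem B says exactly that $t_c\ne0$ for all $c\ne0$. By (26), this means that $z_1,\dots,z_m$ are functionally independent and have non-null gradients.

Theorem A and (F3) now show that the second condition of Theorem B implies the first. They also give its final assertion, because the eigenvalues of $h$ are simple.

Conversely, consider a metric (1). Its standard closed CKY form has eigenvalues $\pm\sqrt{-1}\,x_i$, which are independent and have non-null gradients. So only regularity needs proof.

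By [5, (2.21) and (3.12)], the Weyl tensor is of type D, with root curvatures
$$K_\alpha=-\frac{\partial_\alpha F}{2\langle\alpha,x\rangle},\qquad F=\sum_i\frac{b_ix_i^{1-\varepsilon}}{U_i}.$$
Here $\alpha$ runs over $e_i\pm e_j$ with $i<j$, together with the $e_i$ if $n$ is odd. Non-constant curvature means $F\not\equiv0$.

The function $F$ has a simple pole along $x_j=\pm x_i$ exactly when $b_i\ne(\pm1)^{1-\varepsilon}b_j$. We claim that the normals of these polar hyperplanes span a space of dimension at least $m-1$.

* If $n$ is even, some $b_i\ne0$. For each $j\ne i$, at least one of the hyperplanes $x_j=\pm x_i$ is then polar.
* If $n$ is odd, the $b_i$ are not all equal, since $\sum_i1/U_i=0$. The graph joining $i$ to $j$ when $b_i\ne b_j$ is therefore connected.

The claim follows in both cases.

Suppose $K_\alpha\equiv K_{\alpha'}$ for two different roots in the list. Then the vector field
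$$\langle\alpha',x\rangle\partial_\alpha-\langle\alpha,x\rangle\partial_{\alpha'}$$
annihilates $F$, so it is tangent to every polar hyperplane $\rho^\perp$. Thus the real vector $\langle\alpha,\rho\rangle\alpha'-\langle\alpha',\rho\rangle\alpha$ is a multiple of $\rho$. It is also orthogonal to $\rho$, so it vanishes.

Every polar normal is therefore orthogonal to both $\alpha$ and $\alpha'$, contradicting the claim. The root curvatures are thus pairwise distinct rational functions, and regularity holds on a dense open set. ∎

**Regularity cannot be dropped.** Consider the Ricci-flat Kasner metric
$$dt^2+t^{2p}(dx_1^2+dx_2^2)+t^{2q}(dx_3^2+dx_4^2),\qquad p,q=\tfrac{1\pm\sqrt3}4.$$
It is of type D, with $V_0=\partial_t$ and
$$K_{10}=-K_{20}=\frac{\sqrt3}{8t^2},\qquad K_{12}=K_{1\bar2}=\frac1{8t^2}.$$
There is exactly one coincidence. The argument of §2 still shows that the stabilizer of $W$ is $\mathfrak t$. Since $\beta_{a0}=\beta_{\bar a0}\ne0$, equation (21) with $c=0$ forces every closed CKY 2-form to vanish.
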